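# Classical solutions of mean-field games with logarithmic coupling for every growth exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Pimentel proved that the time-dependent second-order mean-field game with coupling $\ln m$ has a classical solution when the Hamiltonian grows like $|p|^\gamma$ with $1<\gamma<5/4$. We prove this for every $\gamma>1$, in every dimension, with bounds independent of the time horizon. We also treat non-monotone couplings, arbitrary probability measures as initial data, and the ergodic system. The main tool is an almost optimal gradient bound, $\|H(x,Du)\|_\infty\le C_\varepsilon(1+\|f\|_\infty)^{1+\varepsilon}$, for viscous Hamilton–Jacobi equations with a bounded source $f$.

## 1. Introduction

On the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge1$, we study the system

$$
\begin{cases}
-u_t-\Delta u+H(x,Du)=g(x,m),\\
m_t-\Delta m-\operatorname{div}\big(m\,H_p(x,Du)\big)=0,\\
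u(\cdot,T)=u_T,\qquad m(\cdot,0)=m_0,
\end{cases}\tag{MFG}
$$

and its ergodic counterpart

$$
\begin{cases}
-\Delta u+H(x,Du)+\lambda=g(x,m),\\
-\Delta m-\operatorname{div}\big(m\,H_p(x,Du)\big)=0,\qquad \int u=0,\quad\int m=1 .
\end{cases}\tag{E}
$$

The main case is $g=\ln m$, which is unbounded below.

Throughout, $H\in C^\infty(\mathbb T^d\times\mathbb R^d)$, and there are constants $\gamma>1$ and $c_0,C_0>0$ such that:

* **(H1)** $H(x,\cdot)$ is convex, $H(x,p)\to\infty$ as $|p|\to\infty$, and $0\le H\le C_0(1+|p|^\gamma)$.
* **(H2)** $p\cdot H_p-H\ge c_0H-C_0$.
* **(H3)** $|H_x|\le C_0(1+H)$.

These follow from assumptions A1–A4 of [6]. We write $\gamma'=\gamma/(\gamma-1)$. Most of our results also use the doubling condition

* **(D)** $p\cdot H_p\le C_0(1+H)$.

By (2.1) below, (D) holds, after enlarging $C_0$, whenever $H\ge c|p|^\gamma-C$. In particular, up to an irrelevant additive constant, all four conditions hold for the model Hamiltonian of [6],

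$$H=a(x)(1+|p|^2)^{\gamma/2}+V(x),\qquad a>0,$$

for every $\gamma>1$. They also hold for anisotropic Hamiltonians such as $\sum_i a_i(x)(1+p_i^2)^{\gamma_i/2}$, with $a_i>0$ and arbitrary $\gamma_i>1$.

### Previous results

For $g=\ln m$, Gomes and Pimentel [6] obtained classical solutions of (MFG) when $1<\gamma<5/4$ and $m_0$ is smooth and positive. Pimentel and Voskanyan [14] solved (E) when $1<\gamma<2+\frac1{d-1}$. Goffi's 2026 survey [5, §3] records these as the known ranges and lists going beyond each threshold as an open problem. For the opposite sign of the logarithm, Lam [10] treats a stationary discounted problem in dimension one.

Lipschitz and maximal regularity for viscous Hamilton–Jacobi equations with rough sources are developed in [2, 3, 4, 8]. To use such results one must first control $\ln m$, and this control depends in turn on $Du$. We close the loop by making both dependences essentially sharp.

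### New results

**Theorem 1.** *Assume (H1)–(H3). Assume also either (D), with $\gamma>1$ arbitrary, or $\gamma\le2$. Let $T>0$ and $u_T,m_0\in C^\infty(\mathbb T^d)$, with $m_0>0$ and $\int m_0=1$. Then (MFG) with $g=\ln m$ has a unique solution $u,m\in C^\infty(\mathbb T^d\times[0,T])$ with $m>0$. Moreover,*

$$\|Du\|_\infty+\|\ln m\|_\infty\le C,\tag{1.1}$$

*with $C$ independent of $T$.*

Thus every Hamiltonian satisfying A1–A4 of [6] and growing like $|p|^\gamma$ is admissible, whatever $\gamma$ is. The second alternative makes the theorem contain that of [6] even for Hamiltonians that are not doubling.

For general couplings put $\Psi(m)=1+|\ln m|+m^{1/d}$, and assume

$$g\in C^\infty(\mathbb T^d\times(0,\infty)),\qquad |g(x,m)|\le C_g\,\Psi(m)^\theta.\tag{1.2}$$

No sign or monotonicity is required.

**Theorem 2.** *Assume (H1)–(H3), (D), and (1.2) with $0<\theta<\gamma'$. Let $u_T\in C^\infty(\mathbb T^d)$.*

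*(a) If $m_0$ is a smooth positive probability density, then (MFG) has a solution that is smooth on $\mathbb T^d\times[0,T]$, with $m>0$. Every such solution satisfies (1.1) with $C$ independent of $T$.*

*(b) If $m_0$ is any probability measure, then (MFG) has a solution that is smooth on $\mathbb T^d\times(0,T]$, with $m>0$ and $m(\cdot,t)\rightharpoonup m_0$ as $t\downarrow0$. It satisfies $|\ln m(x,t)|\le C(1+1/t)$, with $C$ independent of $m_0$ and $T$.*

*(c) System (E) has a smooth solution with $m>0$, and every such solution satisfies (1.1).*

*The constants depend on $g$ only through $C_g$ and $\theta$. In (a) and (c) the solution is unique if $g$ is nondecreasing in $m$.*

Theorems 1 and 2(c) settle the two problems from [5] mentioned above. The threshold $\gamma'$ is optimal for the a priori bound in (c); see Section 7.

Theorem 2 covers $g=\pm\ln m$, and also $g=\pm m^\alpha$ with $0<\alpha<\gamma'/d$. For $g=-m^\alpha$ and $\gamma>2$, this exceeds the range $\alpha<2/((d+2)(\gamma-1)-2)$ of [4, Theorem 1.5].

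Both theorems rest on the following estimate, written forward in time.

**Theorem 3.** *Assume (H1)–(H3), and let $u\in C^{2,1}(\mathbb T^d\times[0,T])$ solve*

$$u_t-\Delta u+H(x,Du)=f.\tag{1.3}$$

*For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$, $d$, $H$ and a bound for $\|Du(\cdot,0)\|_\infty$, such that:*

*(a) if (D) holds, then $\|H(x,Du)\|_\infty\le C_\varepsilon(1+\|f\|_\infty)^{1+\varepsilon}$;*

*(b) in all cases, $\|Du\|_\infty\le\varepsilon\|f\|_\infty+C_\varepsilon$.*

*If $u(x,t)=w(x)+\lambda t$, the constant in (a) is independent of $w$ and $\lambda$.*

For the model Hamiltonian, the functions $u=Rt\sin2\pi x_1$ with $R\to\infty$ show that the exponent in (a) cannot be less than $1$.

We make no claim about non-doubling Hamiltonians with $\gamma>2$, the endpoint $\theta=\gamma'$, or uniqueness in Theorem 2(b).

### Method

As in [6], we estimate $\ln m$ and the drift in terms of each other. Let $B=1+\|H_p(x,Du)\|_\infty$. Aronson's Gaussian bounds give $\|\ln m\|_\infty\le CB$, whereas the corresponding estimate in [6] is quadratic in $B$. (A linear estimate in Lebesgue norms for the stationary equation appears in [14].) Theorem 3(a) gives $B^{\gamma'}\le C(1+\|\ln m\|_\infty)^{1+\varepsilon}$. Since $\gamma'>1$, these two inequalities bound $B$.

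To prove Theorem 3(a), we compare $u$ with solutions of an unforced equation on finitely many shrinking time intervals, so that $f$ is never differentiated. The passage from one interval to the next is a Bernstein argument in the spirit of Lions' regularizing effects [13]. The estimate was suggested by the work of Khanin, Khmelev and Sobolevskii [7] on velocities of minimizers in bounded time-dependent potentials. Theorem 3(b) uses a PDE form of coupling by reflection [12, 15].

**Conventions.** The letters $c,C$ denote positive constants that may change from line to line. We write $\langle p\rangle=(1+|p|^2)^{1/2}$ and $\operatorname{osc}=\max-\min$. We use the maximum principle and linear parabolic regularity [9] freely. We also use the standard consequence of Duhamel's formula that (1.3), with Hölder $f$ and $C^1$ initial data, has a unique local solution, which continues as long as $Du$ stays bounded.

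## 2. The Hamiltonian

**Lemma 4.** *Let $\gamma_0=1+c_0$. Under (H1)–(H3),*

$$|p|^{\gamma_0}\le C(1+H),\qquad |H_p|\le C(1+|p|)^{\gamma-1}.\tag{2.1}$$

*If (D) also holds, then*

$$|H_p|^{\gamma'}\le C(1+H).\tag{2.2}$$

*Proof.* By (H3), $1+H(x,p)\le C(1+H(y,p))$ for all $x,y$. Hence there is $R$ such that $H\ge1+C_0/\gamma_0$ whenever $|p|\ge R$. By (H2), the function $s\mapsto s^{-\gamma_0}\big(H(x,sp)-C_0/\gamma_0\big)$ is nondecreasing. This gives the first bound.

The second bound follows from $H_p(x,p)\cdot q\le H(x,p+q)$ with $|q|=1+|p|$.

Finally, let $L(x,b)=\sup_p\,(b\cdot p-H(x,p))$. By (H1), $L\ge c|b|^{\gamma'}-C$. By (D), $L(x,H_p)=p\cdot H_p-H\le C_0(1+H)$. This proves (2.2). ∎

**Normalization.** It suffices to prove Theorem 3 when

$$H\ge1,\qquad H_{pp}>0.\tag{2.3}$$

Indeed, $\tilde H=H+\langle p\rangle$ satisfies (2.3). We have $\langle p\rangle\le C(1+H)^{1/\gamma_0}$ and $\langle p\rangle-1\le p\cdot D\langle p\rangle\le\langle p\rangle$. Hence $\tilde H$ inherits (H1)–(H3), and (D) when $H$ satisfies it, with other constants. The function $u$ solves (1.3) for $\tilde H$ with source $f+\langle Du\rangle$. For small $\varepsilon$, the extra term is absorbed into the left side of (a), because $\langle Du\rangle\le C\tilde H^{1/\gamma_0}$, and into the left side of (b) directly.

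We assume (2.3) until the end of Section 4.

Now $H_p(x,\cdot)$ is a diffeomorphism of $\mathbb R^d$, and $L$ is smooth and superlinear with $L_{bb}>0$. At $b=H_p(x,p)$ we have

$$L=p\cdot H_p-H,\qquad b\cdot L_b-L=H,\qquad L_x=-H_x.$$

Put $k=C_0+1$ and $\ell=L+k$. Then (H2) and (H3) give

$$\ell\ge1,\qquad 1\le b\cdot L_b-L\le C\ell,\qquad |L_x|\le C\ell,\tag{2.4}$$

and (D), when it holds, gives

$$\ell\le C\,(b\cdot L_b-L).\tag{2.5}$$

Our hypotheses impose no growth bounds on second derivatives of $H$. The next lemma supplies the one bound we need.

**Lemma 5.** *Assume (D). For every $r\in(0,1]$ there is a smooth function $G(x,p)\ge1$, convex in $p$, such that, with constants independent of $r$:*

* **(G1)** $G\le(1+Cr)H$ *and* $H\le(1+Cr)G$;
* **(G2)** $G(x,2p)\le CG(x,p)$;
* **(G3)** $p\cdot G_p-G\ge cG-C$;
* **(G4)** *the Hessian of $G$ in $(x,p)$ satisfies* $D^2G\,[(\xi,\zeta),(\xi,\zeta)]\ge-Cr^{-1}G\,|\xi|^2$ *for all* $\xi,\zeta\in\mathbb R^d$.

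*Proof.* Let $L^r$ be the convolution of $L$ in $x$ with a standard mollifier $\varphi_r$ supported in the ball of radius $r$. Put $\ell^r=L^r+k$, and let $G$ be the Legendre transform of $L^r$ in $b$.

The function $L^r$ is smooth and superlinear, with $L^r_{bb}>0$. So $G$ is smooth and convex in $p$, and at $b=G_p(x,p)$,

$$G=b\cdot L^r_b-L^r,\qquad L^r=p\cdot G_p-G.$$

Inequalities (2.4) and (2.5) are preserved by convolution. Therefore $G\ge1$ and $cG\le\ell^r\le CG$ at these points. This proves (G3), and also $p\cdot G_p\le CG$. Integrating the latter along rays gives

$$G(x,\sigma p)\le\sigma^CG(x,p)\qquad(\sigma\ge1),$$

which proves (G2). The same inequality holds for $H$.

Since $|\ell_x|\le C\ell$, we have $\sigma^{-1}\ell\le\ell^r\le\sigma\ell$ with $\sigma=e^{Cr}$. Taking Legendre transforms in the first inequality yields

$$G(x,p)-k\le\sigma^{-1}\big(H(x,\sigma p)-k\big).$$

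Hence $G\le\sigma^CH+k(1-\sigma^{-1})\le(1+Cr)H$. The second inequality gives $H\le(1+Cr)G$ in the same way.

For (G4), fix $(x_0,p_0)$ and let $b_0=G_p(x_0,p_0)$. The function $G(x,p)-b_0\cdot p+L^r(x,b_0)$ is nonnegative and vanishes at $(x_0,p_0)$. Its Hessian there is therefore nonnegative. It remains to observe that

$$|L^r_{xx}(x_0,b_0)|\le\big(|D\varphi_r|*|L_x|\big)(x_0,b_0)\le Cr^{-1}\ell^r(x_0,b_0)\le Cr^{-1}G(x_0,p_0).\qquad∎$$

## 3. Proof of Theorem 3(a)

Let $G$ be given by Lemma 5, and consider the unforced equation

$$v_t-\Delta v+G(x,Dv)=0.\tag{3.1}$$

Part (iii) of the next lemma is the key step: a gradient bound passes from one solution to any uniformly close solution.

**Lemma 6.** *Let $0<\tau\le r$. For every datum $v(\cdot,s)\in C^2(\mathbb T^d)$, equation (3.1) has a solution on $[s,s+\tau]$. It is smooth for $t>s$, and $v,Dv$ are continuous up to $t=s$. The function $E=G(x,Dv)$ satisfies the following, with $C$ independent of $r$ and $\tau$.*

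*(i) $E\le C\max E(\cdot,s)$ on $[s,s+\tau]$.*

*(ii) $E\le C\big(1+\tau^{-1}\operatorname{osc}v(\cdot,s)\big)$ on $[s+\tau/2,s+\tau]$.*

*(iii) Suppose that $z$ also solves (3.1) on $[s,s+\tau]$, with $G(x,Dz)\le M$ and $|v-z|\le\delta$ there. Then $E\le C(M+\delta/\tau)$ on $[s+\tau/2,s+\tau]$.*

*Proof.* Let $b=G_p(x,Dv)$ and $\mathcal L=\partial_t-\Delta+b\cdot D$. By the chain rule,

$$E_t-\Delta E=b\cdot D(v_t-\Delta v)-\sum_{i=1}^dD^2G\,[(e_i,Dv_{x_i}),(e_i,Dv_{x_i})].$$

Since $v_t-\Delta v=-E$, property (G4) gives

$$\mathcal LE\le Cr^{-1}E.\tag{3.2}$$

As $\tau\le r$, the maximum principle gives (i) on the interval of existence. By (G1) and (2.1), this bounds $Dv$. So the solution exists on all of $[s,s+\tau]$.

By (G3),

$$\mathcal Lv=b\cdot Dv-E\ge cE-C.$$

In case (iii), convexity gives $G(x,2Dz)\ge E+b\cdot(2Dz-Dv)$. Hence, by (G2),

$$\mathcal Lz=b\cdot Dz-G(x,Dz)\le\tfrac12\mathcal Lv+\tfrac12G(x,2Dz)\le\tfrac12\mathcal Lv+CM.$$

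Set $w=v-z$ in case (iii), noting that $M\ge1$. Set $w=v$ and $M=1$ in case (ii). In both cases

$$\mathcal Lw\ge c_1E-C_1M$$

for fixed constants $c_1,C_1>0$. For $K>0$, inequality (3.2) now gives

$$\mathcal L\big[(t-s)E-Kw-KC_1M(t-s)\big]\le(1+C\tau/r-Kc_1)E.$$

The right side is nonpositive for a fixed large $K$. By the maximum principle,

$$(t-s)E(x,t)\le K\big(w(x,t)-\min w(\cdot,s)\big)+KC_1M(t-s).$$

In case (iii), $w(x,t)-\min w(\cdot,s)\le2\delta$. In case (ii), this difference is at most $\operatorname{osc}v(\cdot,s)$, because $G\ge0$ implies $v\le\max v(\cdot,s)$. Divide by $t-s\ge\tau/2$. ∎

**Proof of Theorem 3(a).** Put $F=\|f\|_\infty$. Let $N=\max H(x,Du)\ge1$, and let this maximum be attained at $(x_*,t_*)$. We may assume that $t_*>0$ and $F\le N$.

*Step 1: choice of scales.* Set

$$\eta=\tfrac12\big(1-\gamma_0^{-1}\big),\qquad r=N^{-\eta},$$

and take $G$ from Lemma 5. By (G1),

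$$|u_t-\Delta u+G(x,Du)|\le F_1:=F+CN^{1-\eta}.$$

Note that $F_1\le CN$. Fix an integer $J\ge1$ and define

$$\Lambda=2N^{2/J},\qquad\tau_0=\min(r,t_*),\qquad\tau_j=\Lambda^{-j}\tau_0\quad(0\le j\le J).$$

Let $v_j$ solve (3.1) on $[t_*-\tau_j,t_*]$, with $v_j=u$ at time $t_*-\tau_j$. By comparison,

$$|v_j-u|\le F_1\tau_j.\tag{3.3}$$

Let $M_j\ge1$ be the maximum of $G(x,Dv_j)$ over $\mathbb T^d\times[t_*-\tau_j/2,t_*]$.

*Step 2: the largest scale.* If $t_*<r$, then $v_0$ starts from $u(\cdot,0)$, and Lemma 6(i) gives $M_0\le C$. This is the only use of the initial datum.

If $t_*\ge r$, then $\tau_0=r$. By (2.1), $\operatorname{osc}u(\cdot,t)\le CN^{1/\gamma_0}=CN^{1-2\eta}$ for all $t$. Lemma 6(ii) then gives $M_0\le C(1+N^{1-\eta})$.

In both cases,

$$M_0\le CN^{1-\eta}\le CF_1.$$

*Step 3: passing to smaller scales.* Since $\Lambda\ge2$, the interval $[t_*-\tau_{j+1},t_*]$ lies in $[t_*-\tau_j/2,t_*]$. On it we have $G(x,Dv_j)\le M_j$, and $|v_{j+1}-v_j|\le2F_1\tau_j$ by (3.3). Lemma 6(iii) yields

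$$M_{j+1}\le C(M_j+\Lambda F_1).$$

After $J$ steps we obtain

$$M_J\le C_J\Lambda F_1.\tag{3.4}$$

*Step 4: the smallest scale.* The function $w=u-v_J$ vanishes at time $t_*-\tau_J$. By (G1) and Lemma 6(i),

$$|w_t-\Delta w|\le F_1+G(x,Du)+G(x,Dv_J)\le CN.$$

We have $\tau_J\le N^{-2}$. So Duhamel's formula and the bound $\|De^{t\Delta}\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$ give

$$\|Dw(\cdot,t_*)\|_\infty\le CN\sqrt{\tau_J}\le C.$$

By (G1), convexity and (G2), at the point $(x_*,t_*)$,

$$N\le CG(x_*,Du)\le C\big(G(x_*,2Dv_J)+G(x_*,2Dw)\big)\le CM_J.$$

Together with (3.4), this gives

$$N\le C_JN^{2/J}\big(F+N^{1-\eta}\big).$$

*Step 5: conclusion.* Choose $J$ so that $2/J<\eta$ and $(1-2/J)^{-1}\le1+\varepsilon$. If $F\le N^{1-\eta}$, then $N^{\eta-2/J}\le2C_J$. Otherwise $N^{1-2/J}\le2C_JF$. In either case $N\le C_\varepsilon(1+F)^{1+\varepsilon}$.

Finally, if $u$ is a function of $x$ plus $\lambda t$, we may take $T=t_*=1\ge r$. Then the initial datum is never used. ∎

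## 4. Proof of Theorem 3(b)

This section is needed only for Hamiltonians that do not satisfy (D). Put

$$F=\|f\|_\infty+k,\qquad P=\|Du\|_\infty,\qquad\Omega=\max_t\operatorname{osc}u(\cdot,t).$$

By (2.4), $\ell(x,2b)\le C\ell(x,b)$ and $\ell(x,b)\le e^{C|x-y|}\ell(y,b)$. Since $\ell$ is convex in $b$ and periodic in $x$, there is $K\ge2$ such that

$$\ell(x,b+b')\le K\big(\ell(y,b)+\ell(y,b')\big),\qquad \ell(x,b)\le(1+K|x-y|)\,\ell(y,b).\tag{4.1}$$

Let $b=H_p(y,Du(y,t))$ and $\mathcal L=\partial_t-\Delta_y+b\cdot D_y$. By (1.3) and the definition of $L$, for all $x$ and all $b'\in\mathbb R^d$,

$$\mathcal Lu\ge\ell(y,b)-F,\qquad (u_t-\Delta u+b'\cdot Du)(x,t)\le F+\ell(x,b').\tag{4.2}$$

*Step 1: the oscillation.* We claim that, for every $\tau\in(0,1]$,

$$\Omega\le3K\tau F+C_\tau.\tag{4.3}$$

Suppose $[s,s+\tau]\subset[0,T]$, and add a constant to $u$ so that $\min u(\cdot,s)=0$. For $|h|\le\sqrt d$, set $U(y,t)=u\big(y+(t-s)h/\tau,\,t\big)$. By (4.1) and (4.2), $\mathcal LU\le F+K\ell(y,b)+C_\tau$. Hence

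$$\mathcal L(U-Ku)\le(K+1)F+C_\tau.$$

At time $s$ we have $U-Ku\le0$. Since $h$ is arbitrary, the maximum principle gives

$$\max u(\cdot,s+\tau)\le K\min u(\cdot,s+\tau)+(K+1)\tau F+C_\tau.$$

Also $\max u(\cdot,s+\tau)\le\operatorname{osc}u(\cdot,s)+\tau F$, because $H\ge0$. Therefore

$$\operatorname{osc}u(\cdot,s+\tau)\le(1-K^{-1})\operatorname{osc}u(\cdot,s)+3\tau F+C_\tau.$$

For $t\le\tau$, comparison gives $\operatorname{osc}u(\cdot,t)\le2\tau F+C$. Taking the maximum over $t$ proves (4.3).

*Step 2: reflection.* Fix a unit vector $e$ and $\rho_0\in(0,1]$. Let $\bar u(t)=\int u(\cdot,t)$, so that $\bar u'\le F$. For $0\le\rho\le\rho_0$, define

$$W(y,\rho,t)=u(y+\rho e,t)-u(y,t)-K\rho\,\big(u(y,t)-\bar u(t)\big),$$

$$\mathcal A=\mathcal L+4\,e\cdot D_y\partial_\rho-4\,\partial_\rho^2.$$

The diffusion in $\mathcal A$ has quadratic form $(\xi,\sigma)\mapsto|\xi-2\sigma e|^2\ge0$. So $\mathcal A$ satisfies the weak maximum principle.

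The last two terms of $\mathcal A$ cancel on $u(y+\rho e,t)$. Write $\ell=\ell(y,b)$. Then (4.1) and (4.2) give

$$\mathcal AW\le\big[F+(1+K\rho)\ell\big]-\big[\ell-F\big]-K\big[\rho(\ell-2F)-4P\big]\le Q:=4K(F+P).$$

On the parabolic boundary we have $W=0$ at $\rho=0$, $W\le(1+K)\Omega$ at $\rho=\rho_0$, and $W\le C\rho$ at $t=0$. Since $\mathcal A\big[\rho(\rho_0-\rho)/8\big]=1$ and $\mathcal A\rho=0$, comparison yields

$$W\le\Big(\frac{(1+K)\Omega}{\rho_0}+C\Big)\rho+\frac Q8\,\rho(\rho_0-\rho).$$

Divide by $\rho$, let $\rho\downarrow0$, and maximize over $y,t,e$. This gives

$$P\le C\big(1+\Omega/\rho_0+\rho_0(F+P)\big).$$

Using (4.3) with $\tau=\rho_0^2$, we get $P\le C\rho_0(F+P)+C_{\rho_0}$, where $C$ does not depend on $\rho_0$. Taking $\rho_0$ small proves (b). ∎

## 5. Two-sided bounds for the density

We use Aronson's theorem [1] in the following form. If $|a|\le1$, the fundamental solution $\Gamma$ of $\mu_s=\Delta\mu+\operatorname{div}(a\mu)$ on $\mathbb R^d$ satisfies

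$$C^{-1}\sigma^{-d/2}e^{-C|y-y'|^2/\sigma}\le\Gamma(y,s;y',s-\sigma)\le C\sigma^{-d/2}e^{-|y-y'|^2/(C\sigma)}\tag{5.1}$$

for $0<\sigma\le1$, with $C=C(d)$. Bounded solutions are represented by $\Gamma$, and the Chapman–Kolmogorov identity holds.

**Lemma 7.** *Let $b$ and $D_xb$ be Hölder continuous, with $|b|\le B$ and $B\ge1$. Let $m\ge0$ be a classical solution of $m_t-\Delta m-\operatorname{div}(bm)=0$ on $\mathbb T^d\times[0,T]$, with $\int m=1$. Then, for $t\ge1/B$,*

$$e^{-CB}\le m(x,t)\le CB^d,\qquad\text{and hence}\qquad\Psi(m(x,t))\le CB,\tag{5.2}$$

*with $C=C(d)$. If $m(\cdot,0)>0$, then (5.2) holds for all $t\in[0,T]$, with $C$ depending also on $\min m(\cdot,0)$ and $\max m(\cdot,0)$.*

*Proof.* The function $\mu(y,s)=m(y/B,s/B^2)$ solves the same equation with a drift bounded by $1$. It has period $B$ in each variable and mass $B^d$ in each period cell. The condition $t\ge1/B$ becomes $s\ge B$.

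*Upper bound.* Let $s\ge1$, and apply (5.1) with $\sigma=1$. Since $B\ge1$, the $B$-periodization of the Gaussian is bounded by $C(d)$. Hence $\mu(y,s)\le CB^d$. For $s\le1$, (5.1) gives $\mu\le C\max m(\cdot,0)$.

*Lower bound.* Let $n=\lceil B\rceil$, $s\ge B$ and $|y-y'|\le\sqrt d\,B$. Divide $[s-B,s]$ into $n$ equal steps, each of length between $1/2$ and $1$. In the Chapman–Kolmogorov identity, restrict the $i$-th intermediate point to the unit ball centred at $y'+\frac in(y-y')$. Consecutive points are then at distance at most $\sqrt d+2$. So (5.1) gives

$$\Gamma(y,s;y',s-B)\ge c^n,\qquad c=c(d)\in(0,1).$$

Integrating against $\mu(\cdot,s-B)$ over the cell $y+[0,B]^d$ gives $\mu(y,s)\ge c^nB^d\ge e^{-CB}$.

For $s\le B$, note that (5.1) gives $\int\Gamma\,dy'\ge c$ on each time step of length at most $1$. Hence $\mu(y,s)\ge c^n\min m(\cdot,0)$. ∎

## 6. Proofs of Theorems 1 and 2

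### 6.1 Theorem 1 and Theorem 2(a)

The coupling $\ln m$ satisfies (1.2) with $\theta=1<\gamma'$. So it suffices to treat two cases: either (D) holds and $\theta<\gamma'$, or $\gamma\le2$ and $\theta=1$.

Write $C^\alpha$ for the parabolic Hölder space $C^{\alpha,\alpha/2}(\mathbb T^d\times[0,T])$. Given $f\in C^{1/2}$, solve

$$-u_t-\Delta u+H(x,Du)=f,\qquad u(\cdot,T)=u_T.$$

After time reversal, Theorem 3 prevents gradient blow-up. So $u$ exists on $[0,T]$, and $u\in C^{2+1/2}$ by Schauder theory. Let $m>0$ be the classical solution of the Fokker–Planck equation with drift $b=H_p(x,Du)$ and initial datum $m_0$. Define

$$\mathcal Tf=g(x,m).$$

**A priori bound.** Put $B=1+\|b\|_\infty$. For every $\delta>0$,

$$B^\theta\le\delta\|f\|_\infty+C_\delta.$$

In the first case this follows from (2.2) and Theorem 3(a), with $\varepsilon$ chosen so that $\theta(1+\varepsilon)<\gamma'$. In the second case it follows from (2.1) and Theorem 3(b). By Lemma 7 and (1.2),

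$$\|\mathcal Tf\|_\infty\le CB^\theta\le\tfrac12\|f\|_\infty+C_*,\tag{6.1}$$

with $C_*$ independent of $T$.

Every smooth solution of (MFG) gives a fixed point $f=g(x,m)$ of $\mathcal T$, so $\|f\|_\infty\le2C_*$. Theorem 3 and Lemma 7 then give (1.1).

**Existence.** By (6.1), $\mathcal T$ maps the closed convex set

$$\mathcal K=\{f\in C^{1/2}:\|f\|_\infty\le2C_*\}$$

into itself. For $f\in\mathcal K$, the functions $Du$, $b$, $m$ and $1/m$ are uniformly bounded. Duhamel's formula for $m_t-\Delta m=\operatorname{div}(bm)$ therefore bounds $m$ in $C^{3/4}$. Thus $\mathcal T(\mathcal K)$ is bounded in $C^{3/4}$, and so is relatively compact in $C^{1/2}$.

To check continuity, let $f_n\to f$ in $\mathcal K$. By comparison, $u_n\to u$ uniformly. Since $\partial_tu_n+\Delta u_n$ is uniformly bounded, the gradients $Du_n$ are equicontinuous. Hence $b_n\to b$ uniformly. Every uniform limit point of $(m_n)$ then solves the linear Duhamel equation with drift $b$, and so equals $m$. Therefore $\mathcal Tf_n\to\mathcal Tf$ uniformly, and in $C^{1/2}$ by compactness.

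Schauder's fixed point theorem gives a fixed point of $\mathcal T$, that is, a classical solution of (MFG).

**Smoothness.** Suppose $f\in C^{j+1/2}$ for an integer $j\ge0$. Schauder estimates give $u\in C^{j+2+1/2}$. Then $b,\operatorname{div}b\in C^{j+1/2}$, and so $m\in C^{j+2+1/2}$. Since $m$ is bounded away from zero, $f=g(x,m)\in C^{j+2+1/2}$. By induction, $u$ and $m$ are smooth.

**Uniqueness.** We use the argument of Lasry and Lions [11]. Given two solutions, test the difference of the first equations with $m_1-m_2$, and the difference of the second equations with $u_1-u_2$. This yields

$$\iint\big(g(x,m_1)-g(x,m_2)\big)(m_1-m_2)+\sum_{i\ne j}\iint m_i\big[H(x,Du_j)-H(x,Du_i)-H_p(x,Du_i)\cdot D(u_j-u_i)\big]=0.$$

If $g$ is nondecreasing in $m$, all the integrands are nonnegative. Hence $g(x,m_1)=g(x,m_2)$. Then $u_1=u_2$ by comparison, and consequently $m_1=m_2$. ∎

### 6.2 Theorem 2(b)

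We first show that the solutions from part (a) obey bounds independent of $m_0$. Let

$$\beta(t)=1+\sup_{\mathbb T^d\times[t,T]}|H_p(x,Du)|,\qquad\omega(t)=\min(t,1).$$

Apply the first assertion of Lemma 7 on $[t/2,t]$, with $B=\beta(t/2)+2/t$. It gives

$$\Psi(m(x,t))\le C\big(\beta(t/2)+1/t\big).\tag{6.2}$$

The right side is nonincreasing in $t$, so it bounds $\Psi(m)$ on all of $[t,T]$.

Fix $\kappa\in(\theta/\gamma',1)$. By (1.2), (2.2) and Theorem 3(a) on $[t,T]$,

$$\beta(t)\le C\big(\beta(t/2)+1/t\big)^\kappa.$$

The quantity $S=\sup_{0<t\le T}\omega(t)\beta(t)$ is finite. Since $\omega(t/2)\ge\omega(t)/2$, we obtain

$$\beta(t)\le C(2S+1)^\kappa\,\omega(t)^{-\kappa}.$$

Hence $S\le C(2S+1)^\kappa$, and so $S\le C$. Using (6.2), we conclude that

$$\beta(t)\le C\omega(t)^{-\kappa},\qquad\Psi(m(x,t))\le C/\omega(t),\tag{6.3}$$

with $C$ independent of $m_0$ and $T$.

Now let $m_0$ be a probability measure, and let $(u^n,m^n)$ be solutions with initial densities $e^{\Delta/n}m_0$. By (6.3), Theorem 3 and comparison, the functions $\ln m^n$, $Du^n$ and $u^n$ are bounded uniformly in $n$ on each $[\delta,T]$ with $\delta>0$.

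Repeat the bootstrap of §6.1, using interior-in-time estimates for $m^n$. This bounds all derivatives of $(u^n,m^n)$ on each $[\delta,T]$. So a subsequence converges smoothly on compact subsets of $\mathbb T^d\times(0,T]$. The limit $(u,m)$ satisfies both equations, the terminal condition, and (6.3).

For $\phi\in C^2(\mathbb T^d)$ and $t\le1$, the Fokker–Planck equation and (6.3) give

$$\Big|\int\phi\,m^n(\cdot,t)-\int\phi\,m^n(\cdot,0)\Big|\le t\|\Delta\phi\|_\infty+Ct^{1-\kappa}\|D\phi\|_\infty.$$

Letting $n\to\infty$ and then $t\downarrow0$ shows that $m(\cdot,t)\rightharpoonup m_0$. ∎

### 6.3 Theorem 2(c)

For $f\in C^{1/2}(\mathbb T^d)$, consider

$$-\Delta u+H(x,Du)+\lambda=f,\qquad\int u=0.\tag{6.4}$$

Evaluating at the extrema of $u$ gives $|\lambda|\le\|f\|_\infty+C_0$. The function $u(x)+\lambda t$ solves (1.3). So Theorem 3 gives

$$\|H(x,Du)\|_\infty\le C_\varepsilon(1+\|f\|_\infty)^{1+\varepsilon},$$

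with $C_\varepsilon$ independent of $u$. Elliptic regularity then bounds $u$ in $C^{2+1/2}$.

The linearization of (6.4) is $(w,\mu)\mapsto-\Delta w+H_p(x,Du)\cdot Dw+\mu$, where $w$ has mean zero and $\mu\in\mathbb R$. It is Fredholm of index zero, and it is injective by the strong maximum principle. The continuity method, started from $u=0$, $\lambda=0$, $f=H(\cdot,0)$, therefore solves (6.4). The solution is unique, again by the strong maximum principle.

Let $m>0$ be the unique invariant probability density for the drift $b=H_p(x,Du)$, and put $\mathcal Tf=g(x,m)$. Since $m$ solves the time-dependent Fokker–Planck equation for all times, Lemma 7 gives $\Psi(m)\le C(d)(1+\|b\|_\infty)$. Hence (6.1) holds again, and (1.1) follows.

On the corresponding set $\mathcal K$, the equation $-\Delta m=\operatorname{div}(bm)$ bounds $m$ in $C^{3/4}$, so $\mathcal T(\mathcal K)$ is relatively compact. The map $\mathcal T$ is continuous by compactness and the uniqueness of $(u,\lambda)$ and $m$. The fixed point, smoothness and uniqueness arguments of §6.1 now apply. In the last of these the ergodic constants drop out, because $\int(m_1-m_2)=0$. ∎

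## 7. The exponent $\gamma'$ is optimal

**Proposition 8.** *Let $H=\langle p\rangle^\gamma$ and $\theta>\gamma'$. There are couplings $g_n$ satisfying (1.2) with a single constant $C_g$, and smooth solutions $(u_n,\lambda_n,m_n)$ of the corresponding systems (E), such that $m_n>0$ and $\min m_n\to0$.*

*Proof.* All functions below depend only on $x_1$. Let $h(q)=\langle q\rangle^\gamma$ for $q\in\mathbb R$. Choose $a>0$ with $\gamma'(1+1/a)\le\theta$, and set

$$w=\big(\sin^2\pi x_1+1/n\big)^{-a}.$$

Then $1+|w'|+|w''|\le Cw^{1+1/a}$, uniformly in $n$. Define

$$m_n=\frac{e^{-w}}{\int e^{-w}},\qquad u_n'=(h')^{-1}(w'),\qquad\lambda_n=0.$$

The function $(h')^{-1}(w')$ is odd and periodic, so $u_n$ can be chosen periodic with mean zero. Since $m_n'+m_nh'(u_n')=0$, the Fokker–Planck equation holds.

We have $w\le2^a$ on $[1/4,3/4]$, so $c\le\int e^{-w}\le1$. Hence $w\le C\langle\ln m_n\rangle$, and $m_n(0)\le Ce^{-n^a}\to0$.

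Next, $h''(q)\ge c\langle q\rangle^{\gamma-2}$, and $1+|h'(q)|$ is comparable to $\langle q\rangle^{\gamma-1}$. So $f_n=-u_n''+h(u_n')$ satisfies

$$|f_n|\le C|w''|(1+|w'|)^{\gamma'-2}+C(1+|w'|)^{\gamma'}\le Cw^{\gamma'(1+1/a)}\le C\langle\ln m_n\rangle^\theta.$$

The couplings

$$g_n(x,m)=f_n(x)\,\frac{\langle\ln m\rangle^\theta}{\langle\ln m_n(x)\rangle^\theta}$$

have the required properties. ∎
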